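\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\R{\mathbb{R}}
\def\Rd{\mathbb{R}^d}
\def\p{\partial}
\def\e{\varepsilon}
\def\les{\lesssim}
\def\one{\mathbf{1}}
\def\F{\mathbf{F}}
\DeclareMathOperator{\osc}{osc}

\title{Reflecting Stochastic Differential Equations with Critical Drift
in Non-smooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
We prove strong existence and pathwise uniqueness for normally reflected Brownian
motion with a singular drift in any domain whose boundary is locally the graph of
a convex function plus a $C^{1,\gamma}$ function, $\gamma>1/2$. The drift may lie in
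$L^q_tL^p_x$ with $d/p+2/q\le1$ and $p>d$, or be a time independent field in $L^d$,
$d\ge3$. Uniqueness holds among all solutions. Form-bounded drifts with a small
bound are covered as well, under an integrability condition on the solution. The
proof compares an arbitrary solution with penalized flows, whose gradients are
bounded by an energy method.

\vspace{3mm}
\noindent\textbf{Key Words:} pathwise uniqueness; normal reflection; critical drift;
convex domain; penalization; stochastic flow.

\vspace{3mm}
\noindent\textbf{AMS Mathematics Subject Classification:} Primary 60H10. Secondary
60J60, 60H50.

\tableofcontents

\section{Introduction}

Consider a domain $D\subset\Rd$, $d\ge2$, and a Borel vector field $b(t,x)$ on
$[0,\infty)\times\bar D$. We study Brownian motion with drift $b$ and normal
reflection when neither $b$ nor $\p D$ is regular. Our aim is to show that this
process is determined by its driving noise even if $D$ has edges and corners and
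$b$ has singularities of critical order.

To be precise, let $W$ be a $d$-dimensional Brownian motion on a filtered space
$(\Omega,\mathcal F,(\mathcal F_t),P)$ with the usual conditions. For $x\in\p D$,
let $\mathcal N(x)$ be the set of inward normals, that is, of unit vectors $n$ with
$n\cdot(y-x)\ge-o(|y-x|)$ as $y\to x$ in $\bar D$. A solution starting from
$x\in\bar D$ is a continuous adapted pair $(X,L)$ such that $X$ stays in $\bar D$,
$L$ has finite variation $|L|_t$, $\int_0^t|b(s,X_s)|ds<\infty$, and
\begin{equation}\label{sde}
\left\{
\begin{aligned}
&X_t=x+W_t+\int_0^tb(s,X_s)ds+L_t,\\
&|L|_t=\int_0^t\one_{\{X_s\in\p D\}}d|L|_s,\\
&L_t=\int_0^tn_s\,d|L|_s,\qquad n_s\in\mathcal N(X_s).
\end{aligned}
\right.
\end{equation}
Our hypotheses are local, so solutions are considered up to the explosion time
$\zeta=\lim_{R\to\infty}\inf\{t:|X_t|\ge R\}$. If $D$ is bounded, then $\zeta=\infty$.

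For Lipschitz coefficients, equation (\ref{sde}) was solved by H. Tanaka \cite{Tanaka}
in convex domains. P.L. Lions and A.S. Sznitman \cite{LS} and Y. Saisho \cite{Saisho}
treated domains with uniform exterior sphere and cone conditions. For $b=0$,
R.F. Bass and K. Burdzy \cite{BB} proved pathwise uniqueness in $C^{1,\gamma}$
domains with $\gamma>1/2$, and gave evidence that the exponent $1/2$ is sharp in
dimensions $d\ge3$. In the plane more is known for $b=0$, see \cite{BBC}.

Without a boundary, the theory of singular drifts goes back to \cite{Zvonkin} and
\cite{Ver}. N.V. Krylov and M. R\"ockner \cite{KR} treated $b\in L^q_tL^p_x$ with
$d/p+2/q<1$. The critical case was reached in \cite{BFGM}, \cite{Krylov21} and
\cite{RZ}, and form-bounded drifts in \cite{KM}. For recent developments see
\cite{BK}, \cite{Krylov26} and \cite{LZ}.

Less is known when reflection and a singular drift occur together. S. Yang and
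T. Zhang \cite{YZ} proved that (\ref{sde}) has a unique strong solution if $D$ is a
bounded $C^3$ domain and $b$ is bounded. The strongest extension we know of is due
to F.-Y. Wang \cite[Theorem 2.2]{Wang}. It allows $d/p+2/q<1$ and a Sobolev diffusion
coefficient, and for $d\ge2$ it requires the distance to $\p D$ to have Lipschitz
second derivatives. P. Gassiat and \L. M\k{a}dry \cite{GM} treated rectangular domains
and fractional noise. In the Brownian case their drift is H\"older continuous in space.

We weaken the assumptions on the domain and on the drift at the same time.
\begin{itemize}
\item[(D)] Each point of $\p D$ is the center of a ball $B$ such that, in suitable
orthonormal coordinates $x=(x',x_d)$,
$$D\cap B=\{x_d>\Phi^1(x')+\Phi^2(x')\}\cap B,$$
where $\Phi^1$ is convex and $\Phi^2\in C^{1,\gamma}$ for some $\gamma>1/2$.
\item[(B$_\delta$)] For every $T>0$, each point of $\bar D$ is the center of a ball
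$B$ such that, for some $g\in L^1(0,T)$, a.e. $t\le T$ and all $f\in C_c^\infty(B)$,
\begin{equation}\label{form}
\int_D|b(t,x)|^2f^2dx\le\delta\int_D|\nabla f|^2dx+g(t)\int_Df^2dx .
\end{equation}
\end{itemize}
Condition (D) holds for all convex domains and all $C^{1,\gamma}$ domains with
$\gamma>1/2$. It also holds for $\{x_3>|x_1|-|x_2|^{7/4}\}\subset\R^3$, which has
neither a tangent plane nor an exterior ball at the origin.

The main result, Theorem \ref{T2}, says that under (D) equation (\ref{sde}) has a
unique strong solution from every point of $\bar D$ in each of the following cases:
\begin{align}
&b\in L^q_{loc}([0,\infty);L^p_{loc}(\bar D)),\qquad d<p\le\infty,\quad
\frac dp+\frac2q\le1;\label{LPS}\\
&|b(t,x)|\le b_0(x),\qquad b_0\in L^d_{loc}(\bar D),\quad d\ge3.\label{Ld}
\end{align}
The exponent $d$ in (\ref{Ld}) cannot be lowered. Theorem \ref{T1} covers the larger
class (B$_\delta$) with $\delta<(12d)^{-2}$. There uniqueness holds among solutions
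with $\int_0^t|b(s,X_s)|^{3/2}ds<\infty$.

Theorem \ref{T2} contains the theorem of \cite{YZ} and, for additive noise and
$d\ge2$, the local well-posedness in \cite{Wang}. To our knowledge it is new in each
of three special cases: a bounded drift in a general convex domain, a critical
drift in a smooth domain, and $b=0$ in a general domain satisfying (D). Unlike
\cite{Wang}, we do not treat variable diffusion coefficients.

The proofs in \cite{YZ} and \cite{Wang} use a Zvonkin transformation built from a
Neumann problem. This calls for bounds on derivatives that are not available near
corners or for critical drifts. We use no change of variables. We replace the
reflection by a penalizing potential, as in \cite{LS} and \cite{Menaldi}, and
estimate the gradient of the resulting flow. Its second moments solve a parabolic
system. In the whole space, energy estimates for such systems were introduced in
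\cite{BFGM} and extended to form-bounded drifts in \cite{KSS}. We show that they
hold uniformly in the penalization if the invariant measure of the potential is used
as a weight. We then compare any solution with these flows through a telescoping
sum, in the spirit of A. Shaposhnikov's proof \cite{Shap} of Davie's theorem. Over a
time step $h$ the boundary causes an error of order almost $h^{1/(2-2\gamma)}$, and
these errors are negligible in the sum when $\gamma>1/2$.

Section 2 contains deterministic estimates for reflected and penalized paths above
a graph.

Section 3 is about occupation times. There we also approximate the drift and
introduce the penalized flows.

In Section 4 we bound the curvature term in the energy identity and obtain the
gradient estimate for the flows.

In Section 5 we show that reflected solutions are limits of the penalized flows, and
we construct weak solutions above a graph.

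The main theorems are stated and proved in Section 6. The appendix proves an
integrability lemma needed for (\ref{Ld}).

Finally we fix some notation. $B(x,R)$ is an open ball, $\frac12B$ is the ball
concentric with $B$ of half the radius, and $e_d=(0,\dots,0,1)$. Matrices carry the
Hilbert--Schmidt norm $|\cdot|$, and repeated indices are summed. The exponent
conjugate to $p$ is $p'$. For a path $w$, $\osc_{[s,t]}w$ is the diameter of
$w([s,t])$ and $\omega_w$ is the modulus of continuity. $J_\e$ is a standard
nonnegative mollifier on $\R^{d-1}$ supported in the ball of radius $\e$. We write
$a\les b$ for $a\le Cb$. Such constants never depend on the penalization parameter $k$.

\section{Reflected and penalized paths above a graph}

In this section we study single paths. The goal is Proposition \ref{step}, which
compares reflection with penalization over a short time.

Throughout Sections 2--5, $T>0$ is fixed and $D$ is a \emph{graph domain}:
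$$D=\{\rho<0\},\qquad \rho(x)=\Phi(x')-x_d,\qquad\Phi=\Phi^1+\Phi^2,$$
where $\Phi^1$ is convex and Lipschitz on $\R^{d-1}$, and $\Phi^2\in C^{1,\gamma}$ has
compact support, $1/2<\gamma<1$. Let $K\ge1$ bound the Lipschitz constant of $\rho$
and the H\"older constant of $\nabla\Phi^2$. With $\p\Phi^1$ the subdifferential, put
$$\p\rho(x):=\{(\xi'+\nabla\Phi^2(x'),-1):\xi'\in\p\Phi^1(x')\}.$$
For integers $k\ge1$ let
$$\Phi_k:=\Phi*J_{k^{-1/2}}-Kk^{-1/2},\qquad\rho_k(x):=\Phi_k(x')-x_d,\qquad
\p\rho_k(x):=\{\nabla\rho_k(x)\},$$
and let $\rho_\infty:=\rho$. For finite $k$,
\begin{equation}\label{rhok}
\rho-2Kk^{-1/2}\le\rho_k\le\rho,\qquad|\nabla^2\rho_k|\les k^{1/2}.
\end{equation}
For $k\le\infty$, every $\xi\in\p\rho_k(x)$ satisfies $\xi_d=-1$, $|\xi|\le K$ and
\begin{equation}\label{sub}
\xi\cdot(z-x)\le\rho_k(z)-\rho_k(x)+K|z-x|^{1+\gamma},\qquad z\in\Rd .
\end{equation}
Conversely, a first order lower bound for a convex function is a global one, so
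\begin{equation}\label{conv}
\xi\cdot(z-x)\le\rho(z)-\rho(x)+o(|z-x|)\ \text{ as }z\to x
\quad\Longrightarrow\quad\xi\in\p\rho(x).
\end{equation}
It follows that
\begin{equation}\label{normal}
\mathcal N(x)=\{-\xi/|\xi|:\xi\in\p\rho(x)\},\qquad x\in\p D.
\end{equation}
Indeed, one inclusion is given by (\ref{sub}). For the other, let $n\in\mathcal N(x)$.
Testing with $y=x+ae_d$, $a>0$, gives $n_d\ge0$. Testing with $y=z+\rho(z)e_d$ gives
$n\cdot(z-x)+n_d\rho(z)\ge-o(|z-x|)$. Hence $n_d\ne0$, and (\ref{conv}) applies to
$-n/n_d$.

Fix a smooth convex function $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta'=1$
on $[1,\infty)$. Let $w$ be continuous on $[s_0,t_0]$ with $w_{s_0}\in\bar D$. A
\emph{$k$-path driven by $w$} is a continuous pair $(x,\ell)$, with $\ell$
nondecreasing and $\ell_{s_0}=0$, such that
$$x_t=w_t-\int_{s_0}^t\xi_u\,d\ell_u,\qquad\xi_u\in\p\rho_k(x_u),$$
and such that
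\begin{itemize}
\item for $k<\infty$: $d\ell_u=k\theta'(k\rho_k(x_u))du$;
\item for $k=\infty$: $\rho(x_u)\le0$ for all $u$, and $d\ell$ is carried by
$\{u:\rho(x_u)=0\}$.
\end{itemize}
In both cases $\rho_k(x_u)\ge0$ for $d\ell$-a.e. $u$. By (\ref{normal}), equation
(\ref{sde}) says exactly that $X$, with $\ell$ the last coordinate of $L$, is an
$\infty$-path driven by $x+W+\int_0^\cdot b(u,X_u)du$.

\begin{lem}\label{osc}
There is $\eta_0\in(0,1/5]$ such that every $k$-path has the following properties.

{\rm(i)} If $\eta:=K\osc_{[s,t]}w+\rho_k(x_s)^+\le\eta_0$, then
$\ell_t-\ell_s\le4\eta$ and $\osc_{[s,t]}x\le5K\eta$.

{\rm(ii)} If $k<\infty$ and $\eta_k:=K\omega_w(1/k)+1/k\le\eta_0$, then
$\rho_k(x_t)\le6K^2\eta_k$ for all $t$.
\end{lem}

\begin{proof}
Choose $\eta_0$ so that $K(4\eta)^{1+\gamma}\le\eta$ for $0\le\eta\le\eta_0$.

(i) We may assume $\eta>0$, since the argument applies to any larger number not
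exceeding $\eta_0$. Put $z_u=x_s+w_u-w_s+2\eta e_d$. Then $\rho_k(z_u)\le-\eta$ on
$[s,t]$, and $x-z$ has finite variation. By (\ref{sub}),
$$\tfrac12d|x_u-z_u|^2=\xi_u\cdot(z_u-x_u)d\ell_u
\le\big(-\eta+K|x_u-z_u|^{1+\gamma}\big)d\ell_u .$$
Thus $|x-z|$ starts from $2\eta$ and cannot increase while it is below $4\eta$. So it
never exceeds $2\eta$. The last coordinate of $x_t-z_t$ is $\ell_t-\ell_s-2\eta$,
which gives the first bound. The second follows because $|\xi|\le K$.

(ii) Suppose $\rho_k(x_t)>1/k$, and let $s$ be the last time before $t$ at which
$\rho_k(x_s)=1/k$. Then $d\ell=k\,du$ on $[s,t]$. If $t-s\ge1/k$, part (i) on
$[s,s+1/k]$ gives $1\le4\eta_0$, which is false. So $t-s<1/k$, and (i) gives
$\rho_k(x_t)\le1/k+5K^2\eta_k$.
\end{proof}

\begin{lem}\label{limit}
Let $(x^k,\ell^k)$ be $k$-paths driven by $w^k$. If $(w^k,x^k,\ell^k)\to(w,x,\ell)$
uniformly along a sequence $k\to\infty$, then $(x,\ell)$ is an $\infty$-path driven
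by $w$.
\end{lem}

\begin{proof}
Lemma \ref{osc}(ii) and (\ref{rhok}) give $\rho(x)\le0$. Put $L^k=x^k-w^k$ and $L=x-w$.
The variations of $\ell^k$ and $L^k$ are bounded, so Stieltjes integrals of uniformly
convergent continuous integrands converge. From $\int\rho_k(x^k)^-d\ell^k=0$ we get
$\int\rho(x)^-d\ell=0$. Since $|L_t-L_s|\le K(\ell_t-\ell_s)$, we can write
$dL=-\xi\,d\ell$. For $z\in\Rd$ and $s<t$, (\ref{sub}) gives
$$\int_s^t(x^k_u-z)\cdot dL^k_u\le
\int_s^t\big(\rho_k(z)-\rho_k(x^k_u)+K|z-x^k_u|^{1+\gamma}\big)d\ell^k_u .$$
In the limit we find that, for $d\ell$-a.e. $u$, the pair $(x_u,\xi_u)$ satisfies
(\ref{sub}) with $k=\infty$ for all rational $z$, and hence for all $z$. Now apply
(\ref{conv}).
\end{proof}

Since $\gamma>1/2$, we can fix $\kappa\in(1-\gamma,1/2)$. Then
$\kappa_1:=\kappa/(1-\gamma)>1$.

\begin{prp}\label{step}
For each $c\in C_c^\infty(\R^{1+d};\Rd)$ there is $h_0>0$ with the following property.
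Let $0<t-s\le h\le h_0$ and $1/h\le k<\infty$, and suppose that
$|w_u-w_v|\le|u-v|^\kappa$ on $[s,t]$. On this interval, let $y$ be an $\infty$-path
driven by $w+\int_s^\cdot\beta_udu$, and let $z$ be a $k$-path driven by
$w+\int_s^\cdot c(u,z_u)du$. If $I:=\int_s^t|\beta_u-c(u,y_u)|du\le h_0$, then
$$|y_t-z_t|\le C\big(I+h^{\kappa_1}+k^{-\kappa/2}\big),$$
where $C$ depends only on $K$ and $\gamma$.
\end{prp}

\begin{proof}
Choose $h_0\le1$ with $\|c\|_\infty h_0^{1-\kappa}\le1$,
$\|\nabla c\|_\infty h_0\le1/4$ and $3Kh_0^\kappa\le\eta_0$. The driver of $z$ has
$\kappa$-H\"older constant at most $2$. The driver of $y$ has oscillation at most
$2h^\kappa+I$. By Lemma \ref{osc} and (\ref{rhok}),
$$\ell^y_t\le1,\qquad\ell^y_t+\ell^z_t\les h^\kappa+I,\qquad
\sup_u\rho(z_u)\les k^{-\kappa}.$$
The path $y-z$ starts from $0$ and has finite variation. Using (\ref{sub}) twice, and
$\rho_k(y_u)\le0$, we get
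\begin{align*}
\tfrac12d|y_u-z_u|^2&\le|y_u-z_u|\,|\beta_u-c(u,z_u)|du+\rho(z_u)d\ell^y_u\\
&\quad+K|y_u-z_u|^{1+\gamma}(d\ell^y_u+d\ell^z_u).
\end{align*}
Hence $a:=\sup_{[s,t]}|y-z|$ satisfies
$$\tfrac12a^2\le aI+\tfrac14a^2+Ck^{-\kappa}+Ca^{1+\gamma}(h^\kappa+I).$$
Therefore $a\les I+k^{-\kappa/2}+(h^\kappa+I)^{1/(1-\gamma)}$. The claim follows
because $I\le1$.
\end{proof}

\section{Occupation estimates and approximation of the drift}

This section gives two occupation estimates. The first holds for any Brownian motion
perturbed by a process of finite variation. The second concerns the penalized flows.

Estimates of the first kind are known, see \cite{Krylov87} and \cite{BG}. We include a
short proof, which uses the maximal function device of \cite{Hedberg}.

\begin{lem}\label{krylov}
Let $p<\infty$, $q\le\infty$ be positive with $d/p+1/q<1$. Let $\tau\le T$ be a
stopping time and let $Y_t=Y_0+W_t+A_t$ on $[0,\tau]$, where $Y$ and $A$ are
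continuous and adapted and $|A|_\tau\le N$. Then, for all Borel $f\ge0$,
$$E\int_0^\tau f(t,Y_t)dt\le C(d,p,q,T,N)\|f\|_{L^q(0,T;L^p(\Rd))}.$$
\end{lem}

\begin{proof}
Extend $Y$ to $[0,T]$ by keeping $A$ constant after $\tau$. Let $\nu$ be the measure
with $\nu([0,t])=E|A|_t$, and put $\nu^*(t)=\sup_{0<u\le t}u^{-1}\nu([t-u,t])$. By the
maximal inequality, $|\{\nu^*>\lambda\}|\les N/\lambda$. Let $P_t$ be the heat
semigroup, $f\in C_c^\infty(\Rd)$ and $0<u\le t$. It\^o's formula for $P_{t-s}f(Y_s)$
on $[t-u,t]$ gives
\begin{align*}
|Ef(Y_t)|&\le\|P_uf\|_\infty+\int_{t-u}^t\|\nabla P_{t-s}f\|_\infty\,\nu(ds)\\
&\les\|f\|_p\Big(u^{-\frac d{2p}}+\int_{t-u}^t(t-s)^{-\frac12-\frac d{2p}}\nu(ds)\Big)
\les\|f\|_p\,u^{-\frac d{2p}}\big(1+u^{\frac12}\nu^*(t)\big).
\end{align*}
The last step uses a dyadic decomposition and $p>d$. Take
$u=\min\{t,\nu^*(t)^{-2}\}$. It follows that, for a.e. $t$, the law of $Y_t$ has a
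density with $L^{p'}$ norm at most $C(t^{-1/2}+\nu^*(t))^{d/p}$. This function is
bounded in $L^{q'}(0,T)$ because $q'd/p<1$. H\"older's inequality completes the proof.
\end{proof}

In particular, by stopping, a solution of (\ref{sde}) spends no time in a Lebesgue null
subset of space-time. Changing $b$ on such a set does not change the equation.

Fix a ball $B$ and put $U=D\cap B$. Let $\F(\delta,\Gamma)$ be the set of Borel fields
on $[0,T]\times\Rd$ which vanish for $x\notin U$ and satisfy (\ref{form}) for all
$f\in H^1(D)$, with some $g\ge0$ such that $\int_0^Tg\,dt\le\Gamma$. Let
$\F^\infty(\delta,\Gamma)$ consist of those members which are restrictions of fields in
$C_c^\infty(\R\times U;\Rd)$. Unless we say otherwise, constants depend on a member of
these classes only through $\delta$, $\Gamma$ and $B$.

\begin{lem}\label{approx}
{\rm(i)} Suppose $b$ vanishes for $x\notin U$ and satisfies (\ref{LPS}) or (\ref{Ld}).
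Then for each $\delta>0$ there is $\Gamma$ with $b\in\F(\delta,\Gamma)$. In case
(\ref{LPS}), $\Gamma$ depends on $b$ only through a bound for its norm.

{\rm(ii)} If $b\in\F(\delta,\Gamma)$ and $\delta'>\delta$, there are $\Gamma'$ and
$c_n\in\F^\infty(\delta',\Gamma')$ such that
\begin{equation}\label{cn}
\|c_n-b\one_{\{|b|\le n\}}\|_{L^{2d+4}([0,T]\times\Rd)}\le1/n,\qquad n\ge1.
\end{equation}
\end{lem}

\begin{proof}
(i) In case (\ref{LPS}), the inequalities of H\"older, Gagliardo--Nirenberg and Young on
the Lipschitz domain $D$ give
$$\|b(t)f\|_2^2\le C\|b(t)\|_p^2\|f\|_{H^1}^{2d/p}\|f\|_2^{2-2d/p}
\le\delta\|f\|_{H^1}^2+C_\delta\|b(t)\|_p^{2/(1-d/p)}\|f\|_2^2,$$
and $2/(1-d/p)\le q$. In case (\ref{Ld}), split $b_0\one_U$ into a bounded function and
a function with small $L^d$ norm, and use Sobolev's inequality.

(ii) By density there are $c_n\in C_c^\infty(\R\times U;\Rd)$ satisfying (\ref{cn}). The
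truncated field lies in $\F(\delta,\Gamma)$. By (i), for each $\e>0$ the differences in
(\ref{cn}) lie in one class $\F(\e,\Gamma_\e)$. Take $\e$ small and use the triangle
inequality.
\end{proof}

For $k<\infty$ set
$$V_k:=\theta(k\rho_k),\qquad m_k(dx):=e^{-2V_k(x)}dx,$$
and let $\|\cdot\|$ denote the norm of $L^2(\Rd,m_k)$. Note that $V_k\ge0$, and that
$V_k=0$ on $\bar D$. For $c\in\F^\infty(\delta,\Gamma)$, the \emph{penalized flow}
$\phi=\phi^{k,c}$ is defined by
$$\phi_{s,t}(x)=x+W_t-W_s+\int_s^t(c-\nabla V_k)(u,\phi_{s,u}(x))du .$$
If $x\in\bar D$, it is a $k$-path driven by
$x+W_\cdot-W_s+\int_s^\cdot c(u,\phi_{s,u}(x))du$. Its generator is
$\mathcal L=\frac12\Delta+(c-\nabla V_k)\cdot\nabla$, and
\begin{equation}\label{ibp}
\int f_1\big(\tfrac12\Delta f_2-\nabla V_k\cdot\nabla f_2\big)dm_k
=-\tfrac12\int\nabla f_1\cdot\nabla f_2\,dm_k .
\end{equation}
For fixed $k$ and $c$, the drift and all its derivatives are bounded. Hence $\phi$ is a
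smooth flow, its spatial derivatives have deterministic bounds, and $\phi_{s,t}(x)-x$
has Gaussian tails uniformly in $x$. The functions $u$ and $M$ used below therefore
decrease rapidly in $x$ together with their derivatives. This justifies all
integrations by parts.

The next proof uses De Giorgi's method, which was applied to form-bounded drifts in
\cite{KS}.

\begin{prp}\label{moment}
Let $\delta<1/4$ and $1<\alpha<2$. There is a constant $C_\alpha$ such that, for all
$c\in\F^\infty(\delta,\Gamma)$ and all $k,s,x$,
$$E\int_s^T|c(t,\phi_{s,t}(x))|^\alpha dt\le C_\alpha .$$
\end{prp}

\begin{proof}
It suffices to bound $u(s,x)=E\int_s^Tf(t,\phi_{s,t}(x))dt$ uniformly over smooth $f$
with $0\le f\le|c|^\alpha$. We have $\p_su+\mathcal Lu+f=0$ and $u(T)=0$. Let
$p=2/(2-\alpha)>2$, $\lambda\ge0$ and $v=((u-\lambda)^+)^{p/2}$. Then
$((u-\lambda)^+)^{p-1}=v^\alpha$. Multiply the equation by this function and use
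(\ref{ibp}). Since $2(p-1)/p^2\ge1/p$, we obtain
\begin{align*}
-\frac1p\frac d{ds}\|v\|^2+\frac1p\|\nabla v\|^2
&\le\frac2p\|cv\|\,\|\nabla v\|+\int_U(|c|v)^\alpha dx\\
&\le\frac2p\|cv\|\,\|\nabla v\|+\e\|cv\|^2+C_\e|\{x\in U:u(s,x)>\lambda\}|.
\end{align*}
Here $\|cv\|^2\le\delta\|\nabla v\|^2+g(s)\|v\|^2$ and $2\sqrt\delta<1$. Taking $\e$
small and using Gronwall's inequality, we get
\begin{equation}\label{level}
\sup_s\|v(s)\|^2+\int_0^T\|\nabla v\|^2ds\les
a(\lambda):=|\{(s,x)\in[0,T]\times U:u>\lambda\}|.
\end{equation}
Put $\chi=1+2/d$. The inequality
$\int_Dv^{2\chi}dx\les\|v\|_{H^1(D)}^2\|v\|_{L^2(D)}^{4/d}$ and (\ref{level}) give
$$(\lambda_1-\lambda)^{p\chi}a(\lambda_1)\les a(\lambda)^\chi,\qquad\lambda_1>\lambda\ge0 .$$
By Stampacchia's lemma \cite[Lemma II.B.1]{KSt}, a nonincreasing function with this
property vanishes at a level $\lambda_0$ that depends only on the exponents, the
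constant and the bound $a(0)\le T|U|$. Then (\ref{level}) with $\lambda=\lambda_0$ shows
that $u\le\lambda_0$ everywhere.
\end{proof}

\section{Regularity of the penalized flows}

In this section we bound the gradients of the penalized flows, uniformly in $k$ and in
the smoothness of $c$. We begin with the term which contains the curvature of the
boundary. The convex part has the favourable sign familiar from the Neumann problem.
For the other part we use, as in \cite{BB}, that $x_d^{2\gamma-2}$ is integrable near $0$.

\begin{lem}\label{curv}
For each $\e>0$ there is $C_\e$ such that, for all $k$ and all $v\in C^1(\Rd;\Rd)$ with
$v$ and $\nabla v$ rapidly decreasing,
$$-\int v\cdot\nabla^2V_k\,v\,dm_k\le\e\|\nabla v\|^2+C_\e\|v\|^2 .$$
\end{lem}

\begin{proof}
Let $\Phi^2_k=\Phi^2*J_{k^{-1/2}}$, and let $v'$ denote the first $d-1$ components of $v$.
We first work in the half-space $\R^d_+=\{x_d>0\}$. Fix $i,j<d$ and a smooth function
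$\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Set
$$\Psi(x',x_d):=\chi(x_d)\,(\p_j\Phi^2_k*J_{x_d})(x').$$
This function is smooth up to $x_d=0$, where it equals $\p_j\Phi_k^2$. The functions
$\p_j\Phi^2_k$ are bounded in $C^\gamma$, so
$|\nabla\Psi|\les x_d^{\gamma-1}\one_{\{x_d<1\}}$. For $f=v_iv_j$,
$$\int_{\R^{d-1}}\p_i\p_j\Phi^2_k(x')f(x',0)dx'=-\int_{\R^d_+}\p_d(f\,\p_i\Psi)dx
=\int_{\R^d_+}(\p_d\Psi\,\p_if-\p_i\Psi\,\p_df)dx .$$
With $\|\cdot\|_+$ the norm of $L^2(\R^d_+)$, we have
$\int|v(x',x_d)|^2dx'\le2\|v\|_+\|\nabla v\|_+$ for every $x_d\ge0$. Since
$2\gamma-2>-1$, the right side of the last display is bounded in absolute value by
$$C\|\nabla v\|_+\Big(\int_0^1x_d^{2\gamma-2}\int|v|^2dx'dx_d\Big)^{1/2}
\les\|\nabla v\|_+^{3/2}\|v\|_+^{1/2}.$$
Apply this to $v(x',x_d+\Phi_k(x')-a)$, $a\in\R$. The change of variables preserves
volume and is uniformly bi-Lipschitz. By Young's inequality,
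\begin{equation}\label{trace}
\Big|\int_{\R^{d-1}}(v'\cdot\nabla^2\Phi^2_k\,v')(x',\Phi_k(x')-a)dx'\Big|
\le\int_{\{\rho_k<a\}}\big(\e|\nabla v|^2+C_\e|v|^2\big)dx .
\end{equation}

Now $\nabla^2V_k=k^2\theta''(k\rho_k)\nabla\rho_k\otimes\nabla\rho_k
+k\theta'(k\rho_k)\nabla^2\rho_k$. Since $\theta$ and $\Phi^1$ are convex,
$$-e^{-2V_k}\,v\cdot\nabla^2V_k\,v\le-\tfrac12\mu_k(\rho_k)\,v'\cdot\nabla^2\Phi^2_k\,v',
\qquad\mu_k(a):=2k\theta'(ka)e^{-2\theta(ka)} .$$
Integrate in the variables $(x',a)$ with $a=\rho_k(x)$, and use (\ref{trace}) for each
$a$. The lemma follows from Fubini's theorem, because
$\int_{\rho_k(x)}^\infty\mu_k(a)da=e^{-2V_k(x)}$.
\end{proof}

For the rest of the section, fix $t\le T$, $\psi\in C_c^\infty(\Rd)$ and
$c\in\F^\infty(\delta,\Gamma)$, and let $r$ satisfy
\begin{equation}\label{r}
r\ge2d,\qquad6r\sqrt\delta<1 .
\end{equation}
For $s\le t$ put $F_s(x):=\psi(\phi_{s,t}(x))$ and $G_s(x):=E|\nabla F_s(x)|$.

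\begin{prp}\label{grad}
We have
$$\sup_{s\le t}\int G_s^{2r}dm_k\les\int|\nabla\psi|^{2r}dx .$$
\end{prp}

\begin{proof}
Write $a=c-\nabla V_k$. The function $\Pi(s,x,y)=E[F_s(x)F_s(y)]$ solves the backward
Kolmogorov equation of the two-point motion,
$$\p_s\Pi+\tfrac12\sum_i(\p_{x_i}+\p_{y_i})^2\Pi
+a(s,x)\cdot\nabla_x\Pi+a(s,y)\cdot\nabla_y\Pi=0 .$$
Apply $\p_{x_i}\p_{y_j}$ and set $y=x$. The symmetric matrix
$M_{ij}=E[\p_iF_s\,\p_jF_s]$ then satisfies
\begin{equation}\label{system}
\p_sM_{ij}+\mathcal LM_{ij}+\p_ia^l\,M_{lj}+\p_ja^l\,M_{il}=0,
\qquad M(t)=\nabla\psi\otimes\nabla\psi .
\end{equation}
Define $Q=|M|^{r/2-1}M$, $\mathcal E=\|Q\|^2=\int|M|^rdm_k$, and
$$S_1^2=\int|M|^{r-2}|\nabla M|^2dm_k,\qquad
S_2^2=\int|M|^{r-2}\big|\nabla|M|\big|^2dm_k,$$
and $S^2=S_1^2+(r-2)S_2^2$. Since $S_2\le S_1$, we have $S_1\le S$ and
$\sqrt{r-1}\,S_2\le S$. Multiply (\ref{system}) by $|M|^{r-2}M_{ij}$ and use (\ref{ibp}):
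\begin{equation}\label{energy}
\begin{split}
-\frac1r\mathcal E'+\frac12S^2
&=\int|M|^{r-1}c\cdot\nabla|M|\,dm_k+2\int\p_ic^l\,|M|^{r-2}M_{lj}M_{ji}\,dm_k\\
&\quad-2\int\p_i\p_lV_k\,Q_{ij}Q_{lj}\,dm_k .
\end{split}
\end{equation}
In the second term on the right we move the derivative off $c$. No derivative of the
weight appears, because $V_k=0$ near the support of $c$. Moreover
$$\big|c^l\p_i(|M|^{r-2}M_{lj}M_{ji})\big|
\le|c|\,|M|^{r-1}\Big((r-2)\big|\nabla|M|\big|+(1+\sqrt d)|\nabla M|\Big).$$
By (\ref{form}) with $f=|M|^{r/2}$,
$$\big\||c|\,|M|^{r/2}\big\|\le\tfrac r2\sqrt\delta\,S_2+\sqrt{g\mathcal E}.$$
Since $d\le r-1$, we have $(2r-3)S_2+2(1+\sqrt d)S_1\le6\sqrt{r-1}\,S$. So the first two
terms on the right of (\ref{energy}) add up to at most
$$\big(\tfrac r2\sqrt\delta\,S_2+\sqrt{g\mathcal E}\big)\,6\sqrt{r-1}\,S
\le3r\sqrt\delta\,S^2+6\sqrt{rg\mathcal E}\,S .$$
For the third term apply Lemma \ref{curv} to the columns of $Q$. As
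$\|\nabla Q\|\le\frac r2S_1$, this term is at most $\e S^2+C_\e\mathcal E$ for any
$\e>0$. Because $3r\sqrt\delta<1/2$, we conclude that
$-\mathcal E'\les(1+g)\mathcal E$. Gronwall's inequality and
$G_s^2\le\operatorname{tr}M\le\sqrt d\,|M|$ complete the proof.
\end{proof}

We now pass from gradients to differences. Put
$$\Lambda_s(y,z):=E|F_s(y)-F_s(z)|,\qquad\pi_k(z):=z+\rho_k(z)^+e_d .$$
The function $\Lambda_s$ is deterministic, is bounded by $2\|\psi\|_\infty$, and
satisfies the triangle inequality.

\begin{lem}\label{diff}
{\rm(i)} There are Borel functions $H_k\ge0$ with
$\sup_{s\le t}\|H_k(s,\cdot)\|_{L^{2r}(\Rd)}\le C$ and
$$\Lambda_s(y,\pi_k(z))\le H_k(s,y)|y-z|,\qquad y\in\bar D,\ z\in\Rd .$$

{\rm(ii)} Let $\e_k$ be the supremum of $E\Lambda_s(Z,\pi_k(Z))$ over
$Z=\phi_{u,s}(y)$ with $0\le u\le s\le t$ and $y\in\bar D$. For fixed $c$,
$\e_k\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
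For $R\ge0$ let $O_R=\{\rho_k\le R/k\}$. On this set $V_k\le R$, so Proposition
\ref{grad} gives $\|G_s\|_{L^{2r}(O_R)}\le C_R$. For smooth $f$ and $y,z\in O_R$,
$$|f(y)-f(z)|\les\int_{O_R\cap B(y,C|y-z|)}|\nabla f(x)|
\big(|x-y|^{1-d}+|x-z|^{1-d}\big)dx .$$
In a half-space this is the usual potential estimate on convex sets
\cite[Lemma 7.16]{GT}, and $O_R$ is a uniformly bi-Lipschitz image of a half-space.
Apply it to $F_s$, take expectations, and use H\"older's inequality with $r>d$:
\begin{equation}\label{morrey}
\Lambda_s(y,z)\les|y-z|^{1-d/r}\|G_s\|_{L^r(O_R\cap B(y,C|y-z|))},\qquad y,z\in O_R .
\end{equation}

(i) The map $\pi_k$ takes values in $O_0$, is $(1+K)$-Lipschitz, and fixes every point
of $\bar D\subset O_0$. By (\ref{morrey}) we may take
$H_k(s,\cdot)=C(\mathcal M(G_s^r\one_{O_0}))^{1/r}$, where $\mathcal M$ is the
Hardy--Littlewood maximal operator. The norm bound holds because $\mathcal M$ is bounded
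on $L^2$.

(ii) We compute
$$\mathcal Le^{k\rho_k}=e^{k\rho_k}\Big(k^2\big(\tfrac12-\theta'(k\rho_k)\big)
|\nabla\rho_k|^2+\tfrac k2\Delta\rho_k+k\,c\cdot\nabla\rho_k\Big).$$
Recall (\ref{rhok}) and $1\le|\nabla\rho_k|\le K$. Treating $k\rho_k\ge1$ and
$k\rho_k<1$ separately, we find $\mathcal Le^{k\rho_k}\le k^2(C-\frac14e^{k\rho_k})$ for
large $k$. Since $\rho_k(y)\le0$, It\^o's formula gives $Ee^{k\rho_k(Z)}\le1+4C$. Thus
$P(Z\notin O_R)\les e^{-R}$. If $Z\in O_R$, then $|Z-\pi_k(Z)|\le R/k$. So
(\ref{morrey}) gives $\e_k\le Ce^{-R}+C_Rk^{d/r-1}$ for large $k$. Let $k\to\infty$ and
then $R\to\infty$.
\end{proof}

\section{Comparison of solutions with the penalized flows}

In this section we show that a reflected solution is a limit of functionals of its
initial value and of $W$. We then construct solutions in a graph domain.

For $1<\alpha<2$, call $(\alpha,\delta)$ \emph{admissible} if some $r$ satisfies
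(\ref{r}) and $2r>d\alpha'$. Every $\alpha$ is admissible with all sufficiently small
$\delta$. The choice $r=2d$ shows that $(3/2,\delta)$ is admissible whenever
$\delta<(12d)^{-2}$.

\begin{prp}\label{compare}
Let $(\alpha,\delta)$ be admissible and let $\tau\le T$ be a stopping time. Let
$(Y,\ell)$ be an adapted $\infty$-path on $[0,\tau]$ driven by
$Y_0+W+\int_0^\cdot\beta_udu$, where $\beta$ is progressively measurable and
$\ell_\tau+\int_0^\tau|\beta_u|^\alpha du\le N$. Then, for $0<t\le T$,
$\psi\in C_c^\infty(\Rd)$ and $c\in\F^\infty(\delta,\Gamma)$,
$$\limsup_{k\to\infty}E\big[\one_{\{t\le\tau\}}|\psi(Y_t)-\psi(\phi^{k,c}_{0,t}(Y_0))|\big]
\le C\Big(E\int_0^\tau|\beta_u-c(u,Y_u)|^\alpha du\Big)^{1/\alpha}.$$
The constant may depend on $N$ and $\psi$, but it depends on $c$ only through $\delta$
and $\Gamma$.
\end{prp}

\begin{proof}
Denote the expectation on the left by $R_k$, and keep $Y$ constant after $\tau$. For
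$h>0$ put
$$e_u:=|\beta_u-c(u,Y_u)|\one_{\{0\le u\le\tau\}},\qquad I_u:=\int_{u-h}^ue_v\,dv .$$
Then $I_u\le\iota(h):=N^{1/\alpha}h^{1/\alpha'}+\|c\|_\infty h$. Take $h<t$ so small that
$h$ and $\iota(h)$ are below the number $h_0$ of Proposition \ref{step}, and let $k\ge1/h$.

Given $\sigma\in(0,h)$, let $t_1<\dots<t_{n-1}$ be the points of $\sigma+h\mathbb Z$ in
$(0,t)$, and set $t_0=0$, $t_n=t$. Then $n\le T/h+2$. Put
$Z_i=\phi_{t_{i-1},t_i}(Y_{t_{i-1}})$. By the flow property,
\begin{equation}\label{tele}
\psi(Y_t)-\psi(\phi_{0,t}(Y_0))=\sum_{i=1}^n\big(F_{t_i}(Y_{t_i})-F_{t_i}(Z_i)\big).
\end{equation}
The map $F_{t_i}$ is independent of $\mathcal F_{t_i}$, while $Y_{t_i}$, $Z_i$ and
$\{t_i\le\tau\}$ are $\mathcal F_{t_i}$-measurable. Therefore
\begin{equation}\label{sum}
R_k\le\sum_{i=1}^nE\big[\one_{\{t_i\le\tau\}}\Lambda_{t_i}(Y_{t_i},Z_i)\big].
\end{equation}

Let $\Omega_i$ be the event that $|W_u-W_v|\le|u-v|^\kappa$ on $[t_{i-1},t_i]$. The
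$\kappa$-H\"older seminorm of $W$ on $[0,1]$ has all moments and $\kappa<1/2$. So scaling
gives $P(\Omega_i^c)\les h^2$. On $\Omega_i\cap\{t_i\le\tau\}$, Proposition \ref{step} gives
$$|Y_{t_i}-Z_i|\les I_{t_i}+h^{\kappa_1}+k^{-\kappa/2}.$$
Since $F_t=\psi$, the term $i=n$ of (\ref{sum}) is at most $C(h+\iota(h)+k^{-\kappa/2})$.
For $i<n$, insert the point $\pi_k(Z_i)$ and use Lemma \ref{diff}, with part (ii) applied
conditionally on $\mathcal F_{t_{i-1}}$. The $i$-th term is then at most
$$\e_k+Ch^2+CE\big[\one_{\{t_i\le\tau\}}H_k(t_i,Y_{t_i})
(I_{t_i}+h^{\kappa_1}+k^{-\kappa/2})\big].$$
The number $R_k$ does not depend on $\sigma$. Summing over $i$ and averaging over
$\sigma\in(0,h)$, we obtain
\begin{align*}
R_k&\les\frac{\e_k}h+h+\iota(h)+k^{-\kappa/2}\\
&\quad+E\int_0^{t\wedge\tau}H_k(u,Y_u)
\Big(\frac{I_u}h+h^{\kappa_1-1}+\frac{k^{-\kappa/2}}h\Big)du .
\end{align*}
Lemma \ref{krylov} with $p=2r/\alpha'>d$ and $q=\infty$ gives
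$E\int_0^{t\wedge\tau}H_k(u,Y_u)^{\alpha'}du\le C$. Jensen's inequality gives
$\int_0^T(I_u/h)^\alpha du\le\int_0^Te_u^\alpha du$. Hence, by H\"older's inequality,
$$\limsup_{k\to\infty}R_k\les h+\iota(h)+h^{\kappa_1-1}
+\Big(E\int_0^Te_u^\alpha du\Big)^{1/\alpha}.$$
Since $\kappa_1>1$, the assertion follows on letting $h\to0$.
\end{proof}

\begin{cor}\label{local}
Let $(\alpha,\delta)$ be admissible and $b\in\F(\delta,\Gamma)$. Choose $c_n$ by Lemma
\ref{approx}(ii), with $(\alpha,\delta')$ still admissible. Suppose $Y$ solves (\ref{sde})
up to a stopping time $\tau\le T$, with an $\mathcal F_0$-measurable initial value, and
$\int_0^\tau|b(u,Y_u)|^\alpha du<\infty$ a.s. Then, for $t\le T$ and
$\psi\in C_c^\infty(\Rd)$,
\begin{equation}\label{repr}
\lim_{n\to\infty}\limsup_{k\to\infty}
E\big[\one_{\{t\le\tau\}}|\psi(Y_t)-\psi(\phi^{k,c_n}_{0,t}(Y_0))|\big]=0 .
\end{equation}
In particular, two such solutions with the same $W$ and the same initial value agree on
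$[0,\tau]$.
\end{cor}

\begin{proof}
Let $\tau_N$ be the minimum of $\tau$ and the first time at which
$\ell_t+\int_0^t|b(u,Y_u)|^\alpha du$ reaches $N$. By (\ref{cn}) and Lemma \ref{krylov}
with $p=q=(2d+4)/\alpha$,
$$E\int_0^{\tau_N}|b-c_n|^\alpha(u,Y_u)du\le
2E\int_0^{\tau_N}(|b|^\alpha\one_{\{|b|>n\}})(u,Y_u)du+C_Nn^{-\alpha}.$$
The right side tends to $0$ by dominated convergence. So Proposition \ref{compare} gives
(\ref{repr}) with $\tau_N$ in place of $\tau$. Finally, $\psi$ is bounded and
$P(\tau_N<\tau)\to0$.
\end{proof}

By a shift of time, these results hold for any deterministic initial time $s$. A pair
$(W,X)$ started at time $s$ will be extended by $(0,X_s)$ on $[0,s]$.

\begin{prp}\label{weak}
Let $b\in\F(\delta,\Gamma)$ with $\delta<(12d)^{-2}$. For every
$(s,x)\in[0,T]\times\bar D$, equation (\ref{sde}) has a weak solution on $[s,T]$ with
$X_s=x$. The laws $P_{s,x}$ of $(W,X)$ have the following properties.

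{\rm(i)} $\sup_{s,x}E_{s,x}\int_s^T|b(u,X_u)|^\alpha du<\infty$ for $1<\alpha<2$.

{\rm(ii)} For each $\e>0$ there is $h>0$ such that
$P_{s,x}(\osc_{[s,(s+h)\wedge T]}X<\e)\ge1/2$ for all $(s,x)$.

{\rm(iii)} The map $(s,x)\mapsto P_{s,x}$ is Borel.
\end{prp}

\begin{proof}
Take $c_n$ as in Corollary \ref{local} for the exponent $3/2$. Let
$X^n=\phi^{n,c_n}_{s,\cdot}(x)$, let $\ell^n$ be the corresponding increasing process, and
put $A^n=\int_s^\cdot c_n(u,X^n_u)du$. By Proposition \ref{moment}, the processes $A^n$ and
their total variations are tight. For $w^n=x+W_\cdot-W_s+A^n$, Lemma \ref{osc} gives
$$\omega_{X^n}(h)+\omega_{\ell^n}(h)\les\omega_{w^n}(h)+\omega_{w^n}(1/n)+1/n$$
whenever the right side is small enough. So $(X^n,\ell^n)$ is tight as well.

By Skorokhod's representation theorem we may assume that, along a subsequence, copies
$(W^n,A^n,X^n,\ell^n)$ converge uniformly a.s. to some $(W,A,X,\ell)$. Independence of the
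increments from the past is preserved in the limit, so $W$ is a Brownian motion for the
augmented filtration of the limit. The process $A$ has finite variation. By Lemma
\ref{limit}, $(X,\ell)$ is an $\infty$-path driven by $x+W+A$.

To identify $A$, we claim that $f_n\to f$ in $L^{2d+4}([0,T]\times\Rd)$ implies
\begin{equation}\label{fn}
\int_s^tf_n(u,X^n_u)du\to\int_s^tf(u,X_u)du\quad\text{in probability}.
\end{equation}
This is clear if $f_n=f$ is continuous with compact support. In general, approximate $f$
by such a function. The errors are controlled by Lemma \ref{krylov}, after stopping when
the variation of $X^n-W^n$, or of $X-W$, reaches $N$. These variations are tight, so the
claim follows.

Let $\Theta_R$ be the projection of $\Rd$ onto the closed ball of radius $R$ about $0$.
The fields $c_n$ converge to $b$ in measure and vanish off a fixed bounded set. Hence
(\ref{fn}) applies to $\Theta_R(c_n)$ and to $|\Theta_R(c_n)|^\alpha$. The second choice,
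Proposition \ref{moment} and the limit $R\to\infty$ give (i). Next,
$$E\int_s^T|c_n-\Theta_R(c_n)|(u,X^n_u)du+E\int_s^T|b-\Theta_R(b)|(u,X_u)du\les R^{-1/2}.$$
So the first choice gives $A_t=\int_s^tb(u,X_u)du$, and $X$ is a weak solution.

By (i), the expected oscillation of $W+A$ on $[s,(s+h)\wedge T]$ is at most
$C(h^{1/2}+h^{1/3})$. Markov's inequality and Lemma \ref{osc}(i) give (ii).

Finally, let $f$ be bounded and continuous on path space and let
$\psi_j\in C_c^\infty(\Rd)$. By (\ref{repr}),
$$E_{s,x}\Big[f(W)\prod_{j=1}^m\psi_j(X_{t_j})\Big]
=\lim_n\limsup_kE\Big[f(W_{\cdot\vee s}-W_s)
\prod_{j=1}^m\psi_j(\phi^{k,c_n}_{s,t_j\vee s}(x))\Big].$$
The expectations on the right are continuous in $(s,x)$. A monotone class argument
gives (iii).
\end{proof}

\section{Existence and uniqueness}

We return to a general domain satisfying (D). The results of Section 5 will be applied
in small balls and then patched together.

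Fix $T$. Call a ball $B$ a \emph{$\delta$-chart} if, in suitable orthonormal coordinates,
$D\cap B=D'\cap B$ for a graph domain $D'$, and $b\one_{D\cap B}\in\F(\delta,\Gamma)$
relative to $D'$ for some $\Gamma$. While a solution stays in $B$, it solves the equation
in $D'$ with drift $b\one_{D\cap B}$, and conversely.

If (B$_\delta$) holds and $\delta'>\delta$, then all small balls about a given
$z\in\bar D$ are $\delta'$-charts. Indeed, for $z\in D$ take a half-space for $D'$. For
$z\in\p D$, multiply $\Phi^2$ by a cutoff function, and replace $\Phi^1$ by the supremum
of its supporting affine functions at points near $z'$. Then apply (\ref{form}) to
$\chi f$, where $\chi$ is a cutoff function equal to $1$ near $z$. By Lemma
\ref{approx}(i), each of (\ref{LPS}) and (\ref{Ld}) implies (B$_\delta$) for all $\delta>0$.

\begin{lem}\label{patch}
Let $X,\tilde X$ be solutions of (\ref{sde}) with the same $W$ and $x$. Suppose $\bar D$
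is covered by balls $B$, each of which is a $\delta_B$-chart for some admissible pair
$(\alpha_B,\delta_B)$. Suppose also that, for each $B$, a.s.
\begin{equation}\label{int}
\int_0^t|b(u,X_u)|^{\alpha_B}\one_B(X_u)du<\infty,\qquad t<T\wedge\zeta,
\end{equation}
and that the same holds for $\tilde X$. Then $X=\tilde X$ on $[0,T\wedge\zeta)$ a.s.
\end{lem}

\begin{proof}
We may assume that the cover is countable. Let $\sigma$ be the infimum of the times at
which $X$ and $\tilde X$ differ, and suppose that
$P(\sigma<T\wedge\zeta\wedge\tilde\zeta)>0$. By continuity there are a rational $s\ge0$
and a ball $B$ of the cover such that, with positive probability,
\begin{equation}\label{bad}
s\le\sigma<T\wedge\zeta\wedge\tilde\zeta\quad\text{and}\quad X([s,\sigma])\subset B .
\end{equation}
On the $\mathcal F_s$-measurable event $\{s<\zeta\wedge\tilde\zeta,\ X_s=\tilde X_s\in B\}$,
let $\tau$ be the minimum of $T$ and the first time after $s$ at which one of the two
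solutions leaves $B$. Condition on this event and apply Corollary \ref{local} from time
$s$. It gives $X=\tilde X$ on $[s,\tau]$. But $\tau>\sigma$ on the event (\ref{bad}), a
contradiction. So the solutions agree before $T\wedge\zeta\wedge\tilde\zeta$, and this
forces $T\wedge\zeta=T\wedge\tilde\zeta$.
\end{proof}

\begin{thm}\label{T1}
Assume {\rm(D)}, and {\rm(B$_\delta$)} with $\delta<(12d)^{-2}$. For every $x\in\bar D$,
equation (\ref{sde}) has a strong solution such that, a.s.,
\begin{equation}\label{class}
\int_0^t|b(s,X_s)|^\alpha ds<\infty,\qquad t<\zeta,
\end{equation}
for all $\alpha\in(1,2)$. Pathwise uniqueness holds among the solutions which satisfy
(\ref{class}) with $\alpha=3/2$.
\end{thm}

\begin{proof}
Fix $T$ and $\delta'\in(\delta,(12d)^{-2})$. Since $(3/2,\delta')$ is admissible,
uniqueness follows from Lemma \ref{patch}.

For existence, choose $\delta'$-charts $B_1,B_2,\dots$ such that the balls $\frac12B_j$
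cover $\bar D$ and each bounded set meets only finitely many $B_j$. Let $P^j_{s,y}$ be the
laws given by Proposition \ref{weak} in the chart $B_j$. From a point $y$ at time $s$,
take the first $j$ with $y\in\frac12B_j$, and run $P^j_{s,y}$ until the path leaves $B_j$
or time $T$ is reached. Start from $(0,x)$ and repeat this step, concatenating both the
paths and their driving Brownian motions. Proposition \ref{weak}(iii) provides the
measurability needed for this standard construction, see \cite[Section 6.1]{SV}.

Consider the steps which begin in a given bounded set. By Proposition \ref{weak}(ii) there
is $h>0$ such that each of them, with conditional probability at least $1/2$, lasts for a
time $h$ or reaches $T$. By the conditional Borel--Cantelli lemma there are a.s. only
finitely many such steps. So the construction either reaches $T$ or leaves every bounded
set. In the second case we continue $W$ by an independent Brownian motion. We have
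obtained a weak solution up to $T\wedge\zeta$. It satisfies (\ref{class}) by Proposition
\ref{weak}(i).

The Yamada--Watanabe argument places two copies of this solution on one space, with the
same $W$, conditionally independent given $W$. Both copies satisfy (\ref{class}), so they
coincide. The solution is therefore strong. By uniqueness, the strong solutions for
different $T$ are consistent.
\end{proof}

To remove the condition (\ref{class}) in case (\ref{Ld}) we need one more lemma. Its proof
is in the appendix.

\begin{lem}\label{gehring}
Assume {\rm(D)} and (\ref{Ld}), and let $X$ be any solution of (\ref{sde}). For each
$z\in\bar D$ there are a ball $B$ centered at $z$ and $\alpha\in(1,2)$ such that, a.s.,
$\int_0^tb_0(X_u)^\alpha\one_{\frac12B}(X_u)du<\infty$ for all $t<\zeta$.
\end{lem}

We can now prove our main result.

\begin{thm}\label{T2}
Let $D$ satisfy {\rm(D)} and let $b$ satisfy (\ref{LPS}) or (\ref{Ld}). Then for every
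$x\in\bar D$ equation (\ref{sde}) has a strong solution, and pathwise uniqueness holds
among all solutions. If $D$ is bounded, the solution is defined for all $t\ge0$.
\end{thm}

\begin{proof}
Condition (B$_\delta$) holds for all $\delta>0$, so Theorem \ref{T1} gives existence.

Let $X,\tilde X$ be two solutions, and fix $T$ and $z\in\bar D$. We claim that both
satisfy (\ref{int}) for some ball $B$ about $z$ and some $\alpha_B\in(1,2)$. In case
(\ref{Ld}) this follows from Lemma \ref{gehring}. In case (\ref{LPS}) we have $d/p+1/q<1$.
So we can choose a finite $p_1\le p$ and $\alpha_B\in(1,2)$ with
$\alpha_B(d/p_1+1/q)<1$. Stop the solution when its modulus, or the variation of $X-W$,
reaches $N$. Lemma \ref{krylov} with exponents $p_1/\alpha_B$ and $q/\alpha_B$, applied to
$|b|^{\alpha_B}\one_{B\cap\bar D}$, gives the claim as $N\to\infty$.

Now choose $\delta_B$ so small that $(\alpha_B,\delta_B)$ is admissible, and shrink $B$ to
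a $\delta_B$-chart. Lemma \ref{patch} gives $X=\tilde X$ up to $T\wedge\zeta$. Since $T$ is
arbitrary and $L$ is determined by $X$ and $W$, the proof is complete.
\end{proof}

\begin{remark}
Let $d\ge3$ and $z\in\bar D$, possibly a corner. By Hardy's inequality, Theorem \ref{T1}
applies whenever $|b(t,x)|\le\e/|x-z|$ with $\e$ small enough.

Some smallness is necessary, as the following well-known example shows (see \cite{BFGM}).
Let $0\in D$ and $b(x)=-d\,|x|^{-2}x$ for $x\ne0$. A solution starting from $0$ spends no
time there, by Lemma \ref{krylov}. If $\tau>0$ is its exit time from a small ball, It\^o's
formula gives $E|X_{t\wedge\tau}|^2=-d\,E(t\wedge\tau)<0$. So there is no solution. This
field lies in $L^p_{loc}$ for all $p<d$ and satisfies (B$_\delta$) with
$\delta=4d^2/(d-2)^2$. Thus the exponent in (\ref{Ld}) is sharp. We do not claim that the
constant $(12d)^{-2}$ is optimal.
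\end{remark}

\section{Appendix}

Here we prove Lemma \ref{gehring}. We follow the reverse H\"older argument for Green
functions of E.B. Fabes and D.W. Stroock \cite{FS}, which N.V. Krylov extended to drifts in
$L^d$ (see \cite{Krylov21} and the references there). Two known results are used.

The first is the Aleksandrov--Krylov estimate \cite[Section 5]{Krylov87}. Let $A$ be a
continuous adapted process of finite variation. If $Y=Y_0+W+A$ stays in a closed ball $B'$
of radius $R$ up to a bounded stopping time $\tau$, then for Borel $f\ge0$,
\begin{equation}\label{AK}
E\int_0^\tau f(Y_t)dt\le C_d\,(R+E|A|_\tau)\|f\|_{L^d(B')} .
\end{equation}

The second is Gehring's lemma \cite[Chapter V, Proposition 1.1]{Giaquinta}. Let $p>1$ and
$0\le\mu\in L^p(B)$, and suppose that
\begin{equation}\label{RH}
\Big(R^{-d}\int_{B(y,R/2)}\mu^pdx\Big)^{1/p}\le CR^{-d}\int_{B(y,R)}\mu\,dx
\quad\text{whenever }B(y,R)\subset B .
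\end{equation}
Then $\mu\in L^{p_1}_{loc}(B)$ for some $p_1>p$ which depends only on $d$, $p$ and $C$.

\begin{proof}[Proof of Lemma \ref{gehring}]
Extend $b_0$ by zero. Let $B$ be a ball about $z$, of radius at most $\eta_0$, in which $D$
agrees with a graph domain. By shrinking $B$ we can make $\e:=\|b_0\|_{L^d(B)}$ as small as
we like without changing $K$.

Let $B'=B(y,R)\subset B$, let $\sigma$ be a stopping time, and let $\sigma'$ be the first
exit time from $B'$ after $\sigma$. Write $E'$ for the expectation conditioned on an event
of $\mathcal F_\sigma$ on which $\sigma<\zeta$ and $X_\sigma\in B'$.

First we show that
\begin{equation}\label{upper}
E'\int_\sigma^{\sigma'}f(X_t)dt\les R\|f\|_{L^d(B')},\qquad f\ge0 .
\end{equation}
Let $\sigma_N$ be the minimum of $\sigma'$, $\sigma+N$, and the first time at which the
variation of $X-W$ since time $\sigma$ reaches $N$. Put
$a_N=E'\int_\sigma^{\sigma_N}b_0(X_t)dt$, which is finite by (\ref{AK}). The last coordinate
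of the equation gives $E'(\ell_{\sigma_N}-\ell_\sigma)\le2R+a_N$. So the expected variation
of $X-W$ on $[\sigma,\sigma_N]$ is at most $C(R+a_N)$. By (\ref{AK}),
$a_N\le C\e(R+a_N)$, and hence $a_N\les\e R$ if $\e$ is small. Using (\ref{AK}) again and
letting $N\to\infty$ gives (\ref{upper}).

Next we show that, if $|X_\sigma-y|\le R/2$ on the conditioning event, then
\begin{equation}\label{lower}
R^2\les E'(\sigma'-\sigma).
\end{equation}
Put $a=1/(10K^2)$. By Lemma \ref{osc}(i), $X$ cannot leave $B'$ before its driver has
oscillated by $aR$. If $\e$ is small, (\ref{upper}) shows that
$\int_\sigma^{\sigma'}b_0(X_t)dt<aR/2$ with conditional probability at least $3/4$. For a
small constant $a_1>0$, the same is true of the event
$\osc_{[\sigma,\sigma+a_1R^2]}W<aR/2$. On the intersection of the two events
$\sigma'-\sigma\ge a_1R^2$, which proves (\ref{lower}).

Now fix $s\ge0$. On $\{s<\zeta,\ X_s\in B\}$ let $\tau_s$ be the first exit time from $B$
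after $s$, and otherwise put $\tau_s=s$. By (\ref{upper}) with $B'=B$, the measure
$f\mapsto E\int_s^{\tau_s}f(X_t)dt$ has a density $\mu\in L^{d'}(B)$. Given
$B(y,R)\subset B$, let $\varsigma_1,\varsigma_2,\dots$ be the successive entrance times into
the closure of $B(y,R/2)$ from time $s$ on, separated by exits from $B(y,R)$. Put
$n_*=\sum_jP(\varsigma_j<\tau_s)$. Summing (\ref{upper}) and (\ref{lower}) over these visits
gives
$$\|\mu\|_{L^{d'}(B(y,R/2))}\les Rn_*,\qquad R^2n_*\les\int_{B(y,R)}\mu\,dx .$$
Together these are (\ref{RH}) with $p=d'$ and a constant independent of $s$. Hence
$\mu\in L^{p_1}(\frac12B)$ for some $p_1>d'$ independent of $s$. Choose $\alpha\in(1,2)$ with
$\alpha p_1'\le d$. By H\"older's inequality,
$$E\int_s^{\tau_s}b_0(X_u)^\alpha\one_{\frac12B}(X_u)du<\infty .$$
So a.s. these integrals are finite for all rational $s\ge0$. For $t<\zeta$, the set of times
$u\le t$ at which $X_u$ lies in the closure of $\frac12B$ is compact. Each of its points has
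a neighborhood in $[0,t]$ contained in some $[s,\tau_s)$ with $s$ rational. Finitely many
such intervals therefore cover the set, and the lemma follows.
\end{proof}

\end{document}
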